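\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Bouncing universes without symmetry from a modified dispersion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Friedmann equations of the sine dispersion relation to spacetimes without symmetry, with a massless scalar field as matter. On every closed orientable three-manifold we prove that an open set of collapsing data, independent of the Planck length $l_p$, passes through a regular bounce. On the torus with $\Lambda>0$, all perturbations of the isotropic universe of size at most $c/\ln(1/l_p)$ give geodesically complete spacetimes. They are amplified by at most a multiple of $\ln(1/l_p)$, and this order is attained.
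\end{abstract}
\maketitle

\section{Introduction}

A bounce can replace the cosmological singularity only if it survives in an irregular universe. A contracting universe crosses many orders of magnitude in curvature before quantum gravity matters, and its irregularities have all that time to grow. One should therefore ask how large the set of bouncing initial data is when the Planck length is very small compared with the initial Hubble radius.

Our starting point is the work of Ling, Li and Wu \cite{LLW}. They inserted the dispersion relation $\sin(\lambda E)/\lambda=\sqrt{p^2+m_0^2}$, with $\lambda=\eta l_p$, into the Clausius relation on the apparent horizon \cite{Jacobson,CaiKim}. For the flat Friedmann-Robertson-Walker (FRW) universe this gave the bouncing Friedmann equation of loop quantum cosmology \cite{APS}. Curved FRW models were treated in \cite{Pan}, and other thermodynamical routes to a bounce in \cite{Alonso,Diaz}. Recently Afshordi and Giesel \cite{AG} obtained the same Friedmann equation from a covariant cuscuton \cite{ACG} action, leaving its perturbations open.

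Less is known about inhomogeneous bounces. Other cuscuton bounces have been studied at linear \cite{Boruah,Quintin} and cubic \cite{Dehghani} order. Singularity avoidance has been shown for polarized Gowdy waves in effective hybrid loop quantum cosmology \cite{Brizuela,Tarrio}. Simulations of a different model show that inhomogeneity can destroy a bounce \cite{Xue}.

In this paper we prove two nonlinear theorems that assume no symmetry and have constants independent of $\lambda$. The first shows that data of the kind known to produce a stable big crunch in general relativity \cite{FRS,OPR} bounce for every small $\lambda$. The second follows perturbations of the FRW solution from the infinite past to the infinite future, and shows that the required smallness is only logarithmic in $\lambda$. We know of no earlier result of either kind for this bounce. For the contraction we adapt the method of Fournodavlos, Rodnianski and Speck \cite{FRS}. That method relies on the decay of spatial gradients in Hubble units. These grow after the bounce, so there we use a different argument.

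Section II sets up the field equations and their Cauchy problem. Section III treats the bounce and Section IV the complete history. Section V discusses the results and their limits.

\section{A modified dispersion relation and its field equations}

\subsection{The Clausius relation}

We absorb the factor $8\pi G_N$ into the stress tensor and set
\begin{equation}
F(E)=\frac{\sin\lambda E}{\lambda},\qquad
U(E)=6\int_0^EF=\rho_c\sin^2\frac{\lambda E}{2},\qquad \rho_c=\frac{12}{\lambda^2}.
\end{equation}
The argument of \cite{LLW} identifies $p$ with the Hubble rate $H$ and multiplies the entropy per unit area by $dE/dp$. Its outcome can be written as $H=F(E)$ and $-2\dot E=\rho+P_{\rm matter}$. Hence $\rho+\Lambda=U$ and $3H^2=U(1-U/\rho_c)$. Contraction corresponds to $\pi<\lambda E<2\pi$.

Without symmetry we consider a foliation with unit normal $n$, such that $E$ is constant on each leaf and $\nabla_\mu n^\mu=3H=3F(E)$. Jacobson's relation is $R_{\mu\nu}k^\mu k^\nu=T_{\mu\nu}k^\mu k^\nu$ for all null $k$. The isotropic expansion contributes $-2(k\cdot n)^2n(H)$ to its left side. We weight this contribution by $dE/dp$ and postulate
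\begin{equation}\label{clausius}
R_{\mu\nu}k^\mu k^\nu+2(k\cdot n)^2\,n(H-E)=T_{\mu\nu}k^\mu k^\nu .
\end{equation}
For flat FRW this is the relation of \cite{LLW}. In general it says that, for some function $\Lambda$,
\begin{equation}\label{field}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}
=T_{\mu\nu}+2n(E-H)(g_{\mu\nu}+n_\mu n_\nu)+(U-3H^2)g_{\mu\nu}.
\end{equation}
On each leaf $n(E-H)$ is inversely proportional to the lapse. The last two terms therefore have divergences $\pm6H\,n(E-H)\,n_\nu$, which cancel, and $\Lambda$ is constant. These two terms are the stress tensor of the cuscuton of \cite{AG}, with angle $\lambda E$, so our theorems also apply to that theory. Everything below is deduced from Eq.~(\ref{field}).

The matter is a massless scalar $\phi$, and the leaves are copies of a closed orientable three-manifold. Write the metric as $-N^2dt^2+g$, the second fundamental form as $Hg+\sigma$, and put $\Pi=n(\phi)$. We consider leaves with $U>\Lambda$ and define $h>0$ by $3h^2=U-\Lambda$. In the Gauss and Raychaudhuri equations all terms in $H$ and $\dot H$ cancel, leaving
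\begin{equation}\label{gauss}
R_g+6h^2=|\sigma|^2+\Pi^2+|d\phi|^2,\qquad
-\Delta_gN+(3h^2+|\sigma|^2+\Pi^2)N=-3\dot E .
\end{equation}
Evaluating the second equation at a maximum of $N$ gives $\dot E<0$. We may thus choose the time coordinate so that $\dot E=-3h^2$. Then $E$, $H$ and $h$ are the same functions of $t\in\mathbb R$ for all solutions, and $\dot h=-3Hh$.

\subsection{Normalized variables}

Let $d\tau=h\,dt$, with $\tau=0$ at the bounce $\lambda E=\pi$, and define
\[
\kappa=H/h,\quad G=h^2g,\quad \Sigma^i{}_j=\sigma^i{}_j/h,\quad P=\Pi/h,\quad S=(\Sigma,P),\quad \nu=N-1 .
\]
With all spatial operations now taken with respect to $G$, the equations become
\begin{align}
&\partial_\tau G=2Gk,\qquad k=(N-3)\kappa+N\Sigma,\qquad \partial_\tau\phi=NP,\nonumber\\
&\partial_\tau\Sigma=-3\nu(\kappa\Sigma+1)+\nabla\nabla N-N(\Ric-d\phi\otimes d\phi),\label{evol}\\
&\partial_\tau P=-3\kappa\nu P+\dv(N\nabla\phi),\qquad \Delta N=(3+|S|^2)N-9,\nonumber
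\end{align}
where $k$ and $\Sigma$ are endomorphisms. The constraints are
\begin{equation}\label{constr}
\tr\Sigma=0,\qquad \dv\Sigma=P\,d\phi,\qquad \varrho:=|S|^2-6=R-|d\phi|^2 .
\end{equation}
They contain neither $\lambda$ nor $\Lambda$, so the same data can be evolved for every $\lambda$.

We choose the unit of length so that $h=1$ on the initial, contracting leaf, and call that leaf $\tau=-T$. Throughout, $\Lambda\ge0$ is fixed and $\lambda$ is sufficiently small. The dispersion relation enters only through the odd function $\kappa(\tau)$, which has the sign of $\tau$ and satisfies
\[
\kappa^2=\Big(1+\frac{\Lambda}{3h^2}\Big)\Big(1-\frac{\Lambda}{\rho_c}\Big)\Big(1-\frac{h^2}{h_b^2}\Big),
\qquad 3h_b^2=\rho_c-\Lambda .
\]
Since $dh/d\tau=-3\kappa h$, we have $\int_0^T|\kappa-1|\,d\tau=\int_1^{h_b}|1-\kappa^{-1}|\,dh/3h$. Each of the three factors contributes a bounded amount to this integral. Uniformly in $\lambda$, therefore,
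\begin{equation}\label{kappa}
\sup_{|\tau|\le T}|\kappa|\le C,\qquad
\int_{-T}^T|\kappa-\operatorname{sgn}\tau|\,d\tau\le C,\qquad
T=\tfrac13\ln(1/\lambda)+O(1).
\end{equation}

\subsection{The Cauchy problem}

We write $\|\cdot\|_j$ for a fixed $H^j$ norm and $\|\cdot\|$ for the $L^2$ norm. We use the standard Sobolev, Moser and interpolation inequalities and the linear theory of symmetric hyperbolic systems \cite{Taylor}. The auxiliary vector in the next proof is borrowed from hyperbolic formulations of general relativity \cite{Bona,NOR}.

\begin{lemma}\label{local}
Smooth data satisfying (\ref{constr}) have a unique smooth local development. It continues as long as $G$ stays uniformly positive and $G,\partial G,d\phi,S$ stay bounded in $H^3$.
\end{lemma}

\begin{proof}
Put $\theta=\tr\Sigma$, $\cC=\dv\Sigma-\frac12d\theta-P\,d\phi$ and $\cH=R-|d\phi|^2+6-|S|^2$. In (\ref{evol}) replace $\Ric_{ij}$ by $\Ric_{ij}+\nabla_{(i}Z_{j)}$, where $\partial_\tau Z=-2N\cC$ and $Z=0$ initially. With $\partial$ a fixed background connection, introduce
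\[
V_j=Z_j+G^{ab}(\partial_aG_{bj}-\tfrac12\partial_jG_{ab}),\qquad
W_{aij}=\tfrac12\partial_aG_{ij}-G_{a(i}V_{j)} .
\]
The derivatives of $\Sigma$ cancel in $\partial_\tau V$. In the unknowns $(G,V,W,\Sigma,P,d\phi)$ the only principal terms are those of the wave equation for $\phi$ and
\[
\partial_\tau\Sigma_{ij}=NG^{ab}\partial_aW_{bij}+\dots,\qquad
\partial_\tau W_{aij}=N\partial_a\Sigma_{ij}+\dots .
\]
The omitted terms are smooth functions of the unknowns and of $N,\partial N,\partial^2N$. The system is thus symmetric hyperbolic.

By the maximum principle and elliptic regularity, unknowns in $H^j$, $j\ge3$, determine a unique positive $N\in H^{j+2}$. On bounded sets in $H^3$ with $G$ uniformly positive, this map is Lipschitz from $L^2$ to $H^2$, and $\|N\|_{j+2}$ grows at most linearly with the $H^j$ norm. The usual iteration is therefore bounded in $H^j$ and contracts in $L^2$. This gives existence, uniqueness and the continuation criterion. The defining relations of $W$ and $d\phi$ are preserved by construction.

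It remains to propagate the constraints. Let $\equiv$ denote equality up to terms linear in $\theta,d\theta,Z,\nabla Z,\cC,\cH$. We use the Bianchi identity, the lapse equation, and
\begin{align*}
\partial_\tau\dv\Sigma&=\dv\partial_\tau\Sigma+\Sigma\nabla\tr k-\Sigma^{il}\nabla k_{il},\\
\partial_\tau R&=-2\langle\Ric,k\rangle+2\dv\dv k-2\Delta\tr k .
\end{align*}
These give
\begin{gather*}
\partial_\tau\theta=-3\kappa\nu\theta-N(\cH+\dv Z),\qquad
\partial_\tau\cH\equiv2N\dv\cC-N\Delta\theta,\\
\partial_\tau(\dv\Sigma-P\,d\phi)\equiv-\tfrac N2\big(d\cH+\Delta Z+d\dv Z\big).
\end{gather*}
In particular the coefficient of $\kappa$ in $\partial_\tau\cH$ reduces to $-2(N-3)(|S|^2-6)-4\Delta N+6\nu|S|^2=0$. It follows that $\partial_\tau\cC\equiv-\frac N2\Delta Z$ and $\partial_\tau(\cH+\dv Z)\equiv-N\Delta\theta$. So $(\theta,Z)$ solves a homogeneous linear system of wave equations with zero data. It vanishes, and so do $\cC$ and $\cH$.
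\end{proof}

For the estimates we use a $G$-orthonormal frame $e_I$, which exists globally in three dimensions, transported by $\partial_\tau e_I=-k_{IJ}e_J$. Set
\begin{gather*}
\omega_{IJK}=G(\nabla_{e_I}e_J,e_K),\qquad Q_I=e_I\phi,\qquad b_I=e_I\nu,\qquad \bar S=(0,\sqrt6),\\
w=(\omega/\sqrt2,Q),\qquad u=(S-\bar S,w),\qquad \cN=(\nu,b,eb).
\end{gather*}
Norms of $e$ refer to its components in a fixed frame $\partial_i$. A star denotes a contraction with constant coefficients. We have
\[
\Ric_{IJ}=e_K\omega_{IJK}-e_I\omega_{KJK}+\omega*\omega,\qquad
\partial_\tau\omega_{IJK}=\nabla_Jk_{IK}-\nabla_Kk_{IJ}-k_{IL}\omega_{LJK}.
\]
As in \cite{FS}, we add the vanishing term $N(\delta_{IK}\cC_J-\delta_{IJ}\cC_K)$ to the second equation. Every solution then satisfies
\begin{equation}\label{sym}
\partial_\tau u=NM^Ie_Iu+\cF,\qquad \varrho=e*w+w*w .
\end{equation}
Here $e*w$ consists of frame derivatives of $w$, and the $M^I$ are constant symmetric matrices that exchange $S$ and $w$. Schematically, the two parts of $\cF$ are
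\[
\cF_S=-3\kappa\nu S+eb+w*b+Nw*w,\qquad
\cF_w=(2-\nu)\kappa w+NS*w+\kappa*b+S*b .
\]
Every term of $\cF$ contains a factor $w$ or $\cN$.

\begin{lemma}\label{lapse}
Suppose that $\omega$ and the divergences of the $e_I$, taken with respect to the fixed volume form, are smaller in $L^\infty$ than a universal constant. Then for every linear operator $\cL$ on smooth functions,
\[
\|\cL\cN\|\le A\big(\|\cL(N\varrho)\|+\|\cL(\omega*b)\|+\|[\cL,e](\nu,b)\|\big),
\]
where $A$ is universal.
\end{lemma}

\begin{proof}
The lapse equation gives
\[
e_I\nu=b_I,\qquad e_Ib_I-9\nu=N\varrho+\omega*b,\qquad e_Ib_J-e_Jb_I=\omega*b .
\]
For arbitrary $\zeta$ and $\chi_I$, integration by parts and $[e_I,e_J]=\omega*e$ give
\begin{align*}
\|\chi\|^2+9\|\zeta\|^2&=\langle\chi,\chi-e\zeta\rangle+\langle\zeta,9\zeta-e_I\chi_I\rangle+\dots,\\
\|e\chi\|^2&=\|e_I\chi_I\|^2+\tfrac12\|e_I\chi_J-e_J\chi_I\|^2+\dots .
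\end{align*}
The omitted terms are small multiples of $\|(\zeta,\chi,e\chi)\|^2$ and can be absorbed. Now take $(\zeta,\chi)=(\cL\nu,\cL b)$ and commute $\cL$ with $e$.
\end{proof}

\section{The bounce without symmetry}

In the contracting classical regime the Kasner exponents are the eigenvalues of $(1-\Sigma)/3$. We assume that they are positive, and that the Hubble radius is short compared with the scale on which the data vary. The anisotropy and its spatial variation need not be small.

\begin{theorem}\label{one}
Fix a closed orientable three-manifold, $\Lambda\ge0$, $0<\beta<1/4$ and an integer $r\ge4$. There is an integer $\ell$ such that, for every $B>0$, the following holds for all sufficiently small $\mu$. Let smooth data at $\tau=-T$ satisfy (\ref{constr}) and
\begin{equation}\label{hyp}
\Sigma\le1-4\beta,\qquad \|u\|_\ell\le\delta\le B,\qquad \|e\|_\ell+\|w\|_\ell\le\mu ,
\end{equation}
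with $\delta>0$. Then the solution is smooth for $-T\le\tau\le\beta T/4$, and with $s=\tau+T$,
\begin{equation}\label{concl}
\|(e,w)\|_{C^{r+1}}\le\mu^{1/2}e^{-\beta s},\qquad
\|u\|_r\le C\delta,\qquad
\|\cN\|_r+\|\partial_\tau S\|_r\le C\mu^{1/4}\delta e^{-\beta s}.
\end{equation}
The spacetime curvature in the adapted orthonormal frame is at most $Ch^2\le 4C/\lambda^2$. The threshold for $\mu$ is independent of $\lambda$, and $C$ is independent of $\lambda$, $\mu$ and $\delta$.
\end{theorem}

Every volume element thus stops contracting at $\tau=0$ and then expands. At $\tau=\beta T/4$ the curvature has fallen below the Planck scale by a factor of order $\lambda^{\beta/2}$.

Such data are plentiful. Take any metric $\gamma$ and any transverse traceless tensor $\Sigma<1$. For large $L$ put $G=L^2\gamma$, $\phi=0$ and $P=(6-|\Sigma|^2+L^{-2}R_\gamma)^{1/2}$. These data and all nearby solutions of the constraints satisfy (\ref{hyp}).

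\begin{proof}
Constants called $A$ depend only on $\sup|\kappa|$. Constants called $C$ may also depend on $\ell$, $B$ and the fixed parameters. We choose $\mu$ last. Let $\vartheta=\mu^{1/2}e^{-\beta s}$, and consider an initial time interval on which
\begin{equation}\label{boot}
\|(e,w)\|_{C^{r+1}}\le\vartheta,\qquad \|w\|_{C^{r+1}}\le\mu^{-1/4}\delta .
\end{equation}
We shall improve both inequalities.

\emph{Lapse and shear.} By (\ref{sym}), $\|\varrho\|_{C^r}\le C\vartheta\|w\|_{C^{r+1}}$. Apply Lemma \ref{lapse} with $\cL=\partial^\alpha$, $|\alpha|\le r$. The terms involving $\nu$ or $b$ on the right have small coefficients, so $\|\cN\|_r\le C\|\varrho\|_r$. The equation for $S$ then gives
\[
\|\partial_\tau S\|_r\le C\mu^{1/4}\delta e^{-\beta s}(1+\|S\|_r).
\]
Gronwall's inequality yields the last bound in (\ref{concl}), together with $\|S-\bar S\|_r\le C\delta$ and $\Sigma\le1-3\beta$. Also $|S|^2\le7$ and $|\nu|\le1/2$.

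\emph{Pointwise decay.} The structure functions, defined by $[e_I,e_J]=c_{IJK}e_K$, are linearly equivalent to $\omega$. They satisfy
\[
\partial_\tau c_{IJK}=-k_{IL}c_{LJK}-k_{JL}c_{ILK}+k_{KL}c_{IJL}-e_Ik_{JK}+e_Jk_{IK},
\]
and $\partial_\tau Q_I=-k_{IJ}Q_J+e_I(NP)$. Diagonalize $\Sigma$ at the point considered. Up to $O(\nu)$, the growth rate of $e_I$ and $Q_I$ is $2\kappa-\Sigma_I$, and that of $c_{IJK}$, $I\ne J$, is $2\kappa-\Sigma_I-\Sigma_J+\Sigma_K$. Since $\Sigma$ is traceless, all these rates are at most $2\kappa+2-6\beta$.

By (\ref{kappa}), the propagator from $s'$ to $s$ is therefore bounded by
\[
C\exp[-6\beta(s-s')+4\max(\tau,0)]\le C\exp[-6\beta(s-s')+\beta s].
\]
This first bounds $e$. The sources for $c$ and $Q$ are at most $C\delta|e|$, and we obtain
\begin{equation}\label{point}
|e|\le C\mu e^{-5\beta s},\qquad |w|\le C\min(\delta,\mu)\,e^{-4\beta s}.
\end{equation}

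\emph{High derivatives.} Let $z=\delta e/\vartheta$ and $X=\|(u,z)\|_\ell$. Then $\partial_\tau z=(\beta-k)z$, and $X\le2\delta$ initially. By (\ref{point}), $|z|\le1$ and $\|(u,z,\cN)\|\le C\delta$.

Apply $\partial^\alpha$, $|\alpha|\le\ell$, to the equations for $u$ and $z$. Use the same operators in Lemma \ref{lapse}, now with $\varrho=|S|^2-6$. Besides the symmetric principal part, three kinds of terms occur.

(i) In a product, all derivatives may fall on one factor. The other factors are then bounded pointwise by $A$. In Lemma \ref{lapse} the coefficients of $\partial^\alpha\nu$ and $\partial^\alpha b$ are $\varrho$ and $\omega$, which are small.

(ii) The derivatives may be shared among several factors. By the Moser inequality and the $C^1$ bounds above, these terms are at most $C\|(u,z,\cN)\|_{\ell-1}$. By interpolation this is at most an arbitrarily small multiple of $X+\|\cN\|_\ell$, plus $C\delta$.

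(iii) There are commutators with $e$ or $Ne$, acting on $\zeta=u,\nu,b$. Since $\|\zeta\|_{C^1}\le C\mu^{-1/4}\delta$ and $\|e\|_\ell\le\vartheta X/\delta$, they are at most
\[
C\vartheta\|\zeta\|_\ell+C(\|e\|_\ell+\vartheta\|\nu\|_\ell)\|\zeta\|_{C^1}
\le C\mu^{1/4}(X+\|\cN\|_\ell).
\]

After integration by parts the principal part contributes at most $C\vartheta X^2$ to $dX^2/ds$. Altogether,
\[
\|\cN\|_\ell\le AX+C\delta,\qquad dX/ds\le AX+C\delta .
\]
Hence $\|w\|_\ell\le C\delta e^{As}$ and $\|e\|_\ell\le Ce^{As}$, with $A$ independent of $\ell$.

\emph{Interpolation.} Choose $\ell$ so large that $q=(r+3)/\ell$ satisfies $q\le1/4$ and $qA\le\beta$. The inequality $\|\zeta\|_{C^{r+1}}\le C\|\zeta\|^{1-q}\|\zeta\|_\ell^q$ and (\ref{point}) give
\[
\|(e,w)\|_{C^{r+1}}\le C\mu^{3/4}e^{-2\beta s},\qquad \|w\|_{C^{r+1}}\le C\delta .
\]
For small $\mu$ this strictly improves (\ref{boot}). The frame cannot degenerate in finite time, because $k$ is bounded. Lemma \ref{local} and continuity now give the solution on the whole interval. The curvature bound follows from (\ref{field}) and the Gauss-Codazzi equations.
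\end{proof}

\section{The complete history of the universe}

We now work on the torus $(\mathbb R/2\pi\mathbb Z)^3$. The FRW solution is
\[
N=1,\qquad S=\bar S,\qquad \phi=\sqrt6\,\tau,\qquad e_I=\varepsilon(\tau)\partial_I,\qquad
\partial_\tau\varepsilon=2\kappa\varepsilon .
\]
The number $\varepsilon_*=\varepsilon(\pm T)$ is the inverse initial size of the torus, and may have any positive value. By (\ref{kappa}), $\varepsilon$ is comparable to $\varepsilon_*e^{-2(T-|\tau|)}$ for $|\tau|\le T$. For a general solution we write
\[
e_I=\varepsilon(\delta_I^i+f_I^i)\partial_i,\qquad v=(f,\phi-\sqrt6\,\tau).
\]
Then
\begin{equation}\label{veq}
\partial_\tau v=\big(-(\kappa\nu+N\Sigma)(1+f),\;N(P-\sqrt6)+\sqrt6\,\nu\big),\qquad
w=\varepsilon\,\Gamma(f)\,\partial v ,
\end{equation}
where the matrix $\Gamma(f)$ is analytic near $f=0$.

\begin{theorem}\label{two}
Fix $\Lambda>0$ and $\varepsilon_*>0$. There are $\ell$, $c$ and $C$, independent of $\lambda$, with the following property. Let smooth data at $\tau=-T$ satisfy (\ref{constr}) and
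\[
\|(u,v)\|_\ell\le\delta\le c/T,\qquad T=\tfrac13\ln(1/\lambda)+O(1).
\]

(a) The solution exists for all $t\in\mathbb R$, bounces once, and is causally geodesically complete to the past and future. Its curvature in the adapted frame is at most $C/\lambda^2$ and tends uniformly to that of de Sitter space as $t\to\pm\infty$.

(b) For $|\tau|\le T$ one has $\|(u,v)\|_4\le C\delta T$.

(c) If $\varepsilon_*$ is small, the factor $T$ is optimal. For every $\delta\le c/T$ there are such data, with a flat initial leaf, for which $\max|\Ric_G|\ge\delta T/C$ at $\tau=T$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The contraction}

Suppose that $\varepsilon$ and $\kappa$ are bounded and $(u,v)$ is small in $H^j$, $j\ge4$. Lemma \ref{lapse} gives $\|\cN\|_j\le C\|u\|_j$, and Eqs.~(\ref{sym}) and (\ref{veq}) give
\begin{equation}\label{cauchy}
\Big|\frac{d}{d\tau}\|(u,v)\|_j\Big|\le C\|(u,v)\|_j .
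\end{equation}
An interval of bounded length in $\tau$ therefore costs only a constant factor.

After such an interval $\varepsilon$ is small enough for Theorem \ref{one}, with $\beta=1/8$ and with $r$ to be fixed below. The estimates of that theorem use only (\ref{kappa}), so they apply from this later leaf. Integrating (\ref{veq}) and using $\delta T\le c$, we find
\begin{equation}\label{atbounce}
\|u\|_r\le C\delta,\qquad \|v\|_r\le C\delta T\qquad(-T\le\tau\le0).
\end{equation}

\subsection{The expansion}

On $[0,T]$ the estimate (\ref{cauchy}) would cost a power of $1/\lambda$. However, a mode with wave vector $\xi$ is inside the Hubble radius only when $\varepsilon\jx\ge1$, where $\jx=(1+|\xi|^2)^{1/2}$. This lasts for a time $O(1+\ln\jx)$, whatever $T$ is. We exploit this with a time-dependent Fourier weight, in the spirit of \cite{CDS}. A similar division of modes is used for linear fields on Kasner backgrounds in \cite{Li}.

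Define the multipliers and norms
\[
D=\min(1,\varepsilon\jx)^{1/2},\qquad
m=\jx^r\exp\Big(-A_0\int_0^\tau D\,d\tau'\Big),\qquad
[\zeta]_j=\|D^{j/2}m\zeta\| .
\]
The norms decrease as $j$ increases. By (\ref{kappa}), the integral of $D$ over the times at which $\varepsilon\jx<1$ is bounded by a constant $C_1$ that depends only on $\Lambda$. Hence
\[
r-C_1A_0\le\frac{\partial\ln m}{\partial\ln\jx}\le r .
\]
We shall fix $A_0$ below, and then take $r\ge C_1A_0+6$. Since $\int_0^T\varepsilon^{1/2}d\tau$ is bounded, we have $C^{-1}\jx^6\le m\le\jx^r$.

\emph{Products.} Let $\cL$ be one of the weights $D^{j/2}m$, $-3\le j\le1$, or $D^{1/2}m/\jx$. Its logarithmic derivative with respect to $\jx$ lies in $[5,r+1]$. Separating the cases $|\xi-\xi'|\le\langle\xi'\rangle/2$ and $|\xi-\xi'|>\langle\xi'\rangle/2$ gives
\begin{align*}
\cL(\xi)&\le C\big(\cL(\xi')+\cL(\xi-\xi')\big),\\
|\cL(\xi)-\cL(\xi')|\,|\xi'|&\le C\big(\langle\xi-\xi'\rangle\cL(\xi')+\langle\xi'\rangle\cL(\xi-\xi')\big).
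\end{align*}
Also $\sum_\xi\jx|\zeta_\xi|\le C\|\cL\zeta\|/\cL(0)$, where $\zeta_\xi$ are the Fourier coefficients and $\cL(0)$ is the value at $\xi=0$. Young's convolution inequality now gives, for $-3\le j\le0$,
\begin{align}
[\psi\zeta]_j+\big\|[D^{j/2}m,\psi]\,\partial\zeta\big\|&\le C[\psi]_0[\zeta]_j,\label{prod1}\\
[\psi\zeta]_1+[\jx^{-1}(\psi\,\partial\zeta)]_1&\le C\big([\psi]_0[\zeta]_1+[\psi]_1[\zeta]_0\big).\label{prod2}
\end{align}
In (\ref{prod1}) we used $[\psi]_j\le D(0)^{j/2}[\psi]_0$. The factor $D(0)^{j/2}$ cancels against the same factor in $\cL(0)$, so the constants do not degenerate as $\varepsilon\to0$.

\emph{Sources.} We add one more unknown, which records how much $S$ has changed since the bounce:
\[
y=\frac{D}{\varepsilon\jx}\big(S-S|_{\tau=0}\big),\qquad \Psi=(u,v,y).
\]
Assume that $[\Psi]_0\le c_0$, where $c_0$ is small depending on $A_0$ and $r$. Terms linear in the perturbation have coefficients independent of position, so they commute with all multipliers. By (\ref{prod1}) and (\ref{prod2}), each nonlinear term carries an extra factor $Cc_0$. The constants $A$ below are therefore independent of $A_0$ and $r$.

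Since $D^{-2}\le1+(\varepsilon\jx)^{-1}$, every $\zeta$ satisfies
\[
[\zeta]_{-3}\le[\zeta]_1+[\jx^{-1}\zeta/\varepsilon]_1 .
\]
Apply this to $w$, using $w/\varepsilon=\Gamma(f)\partial v$. Apply it also to $\varrho$, using $\varrho=|S|^2-6$ in the first term and
\[
\varrho/\varepsilon=(1+f)*\partial w+w*\Gamma(f)\partial v
\]
in the second. By (\ref{prod2}), $[w]_{-3}+[\varrho]_{-3}\le A[\Psi]_1$.

Next, Lemma \ref{lapse} with $\cL=D^{-3/2}m$ and (\ref{prod1}) give $[\cN]_{-3}\le A[\varrho]_{-3}+Cc_0[\cN]_{-3}$. Every term of $\cF$ has a factor $w$ or $\cN$, so (\ref{prod1}) yields
\begin{equation}\label{source}
[w]_{-3}+[\cN]_{-3}+[\cF]_{-3}\le A[\Psi]_1 .
\end{equation}

\emph{Energy.} We use $|\langle m\psi,m\zeta\rangle|\le[\psi]_1[\zeta]_{-1}$ and treat $u$, $y$ and $v$ in turn.

For $u$, the term $\cF$ contributes at most $A[\Psi]_1^2$. By symmetry of the $M^I$ and (\ref{prod1}), the principal part contributes at most $C\varepsilon[\Psi]_0^3$. This is at most $Cc_0[\Psi]_1^2$, because $\varepsilon\le CD$.

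For $y$, the multiplier $D/(\varepsilon\jx)$ decreases in time, so its derivative has the favourable sign. The remaining contribution is at most
\[
[y]_1\,[\jx^{-1}\partial_\tau S/\varepsilon]_1
\le A[y]_1\big([\jx^{-1}(N(1+f)\partial w)]_1+[\cF]_{-3}\big)\le A[\Psi]_1^2 .
\]

For $v$, write $S-\bar S=S^\flat+S^\sharp$, where $S^\flat$ is the part of $S|_{\tau=0}-\bar S$ with $\varepsilon\jx<1$. By (\ref{atbounce}), $[S^\flat]_0\le C\delta$. On the modes with $\varepsilon\jx<1$ we have $S^\sharp=Dy$, and on the others $D=1$. Thus $[S^\sharp]_{-1}\le[y]_1+[u]_1$. By (\ref{veq}), (\ref{prod1}) and (\ref{source}), the contribution of $v$ is at most $A[\Psi]_1^2+C\delta[\Psi]_0$.

Finally $\partial_\tau m=-A_0Dm$, and so
\[
\frac12\frac{d}{d\tau}[\Psi]_0^2\le(A-A_0)[\Psi]_1^2+C\delta[\Psi]_0 .
\]
We choose $A_0=A$. This fixes $r$, and then Theorem \ref{one} fixes $\ell$. With (\ref{atbounce}) we obtain $[\Psi]_0\le C\delta T$. For small $c$ this improves the assumption $[\Psi]_0\le c_0$, and Lemma \ref{local} extends the solution to $\tau=T$. This proves (b).

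We also have $\|\zeta\|_4\le C\varepsilon^{3/4}[\zeta]_{-3}$ and $\|w\|_5\le C[\Psi]_0$. Hence (\ref{sym}) and (\ref{source}) give
\begin{equation}\label{slow}
\|\nu\|_4+\|\partial_\tau S\|_4\le C\varepsilon^{3/4}\delta T\qquad(0\le\tau\le T).
\end{equation}

\subsection{The de Sitter ends}

The remaining mechanism is the one behind the stability of de Sitter space \cite{Friedrich,Ringstrom}. For $\tau\ge T$, $H$ is bounded above and below by positive constants independent of $\lambda$. The FRW scale factor is $a=1/(\varepsilon h)=h^{-1/3}/\varepsilon_*$. Using (\ref{cauchy}), we first advance to a fixed value of $h$ at which $1/a$ and $ah$ are both small.

From there on let $\bar N$ be the coordinate average of $N$. The maximum principle gives $0<\bar N\le3$. Put $d\hat t=\bar N\,dt$, continue $a$ by $da/d\hat t=Ha$, and define
\[
\hat N=N/\bar N=1+\hat\nu,\qquad (\hat e,\hat S,\hat w)=ah\,(e,S,w),\qquad
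\hat e=(1+\hat f)\partial,\qquad \hat b=\hat e\hat\nu .
\]
The frame $\hat e$ is orthonormal for $g/a^2$. Schematically, the equations read
\begin{align*}
\partial_{\hat t}\hat f&=-(H\hat\nu+a^{-1}\hat N\hat\Sigma)(1+\hat f),\\
\partial_{\hat t}\hat S&=-(2+3\hat\nu)H\hat S
+a^{-1}\big(\hat NM\hat e\hat w+\hat e\hat b+\hat w*\hat b+\hat N\hat w*\hat w\big),\\
\partial_{\hat t}\hat w&=-H\hat\nu\hat w+H*\hat b
+a^{-1}\big(\hat NM\hat e\hat S+\hat N\hat S*\hat w+\hat S*\hat b\big),\\
\hat\Delta\hat\nu&=(3a^2h^2+|\hat S|^2)\hat\nu+|\hat S|^2+\text{(a function of time)} .
\end{align*}
The quantity $Y=\|(\hat f,\hat S,\hat w)\|_4$ is initially small. While it remains small, the Hamiltonian constraint gives $a^2h^2\le CY$.

The last equation gives the divergence of $\hat b$, and its curl is $\hat\omega*\hat b$. The mean of $\hat\nu$ is zero, and the mean of $\hat b$ is that of $\hat f\partial\hat\nu$. The flat div-curl estimate therefore gives
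\[
\|\hat\nu\|_5+\|\hat b\|_5\le C\|\hat S\|_4^2 .
\]
The symmetric energy estimate is now
\[
\frac12\frac{dY^2}{d\hat t}\le-(2-CY)H\|\hat S\|_4^2+\frac CaY^2 .
\]
Since $a$ starts large and grows exponentially, $Y$ stays below twice its initial value. Finite intervals of $t$ are finite in $\hat t$, so the solution exists for all later $t$.

We claim that $\hat t\to\infty$ as $t\to\infty$. Otherwise $a$ stays bounded while $h\to0$, and a sequence of leaves converges in $C^2$. By (\ref{gauss}) the limit has $R_g\ge\Pi^2$. Moreover $\Pi\not\equiv0$, because $\int\Pi\,d{\rm vol}_g$ is conserved and initially positive. A conformal change followed by smoothing would produce a metric of positive scalar curvature on the three-torus. No such metric exists \cite{SY}.

Along a causal geodesic let $\mathcal E$ be the energy measured by $n$. Since $H>0$, the geodesic equation gives
\[
\frac{d\ln\mathcal E}{d\hat t}\le\hat N|\sigma|+|d\hat N|_g\le\frac Ca .
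\]
So $\mathcal E$ is bounded and the affine length $\int\hat N\,d\hat t/\mathcal E$ is infinite. Here every inextendible causal curve crosses all the leaves, since they are compact.

Finally, $\sigma$, $\Pi$ and $d\phi$ are $O(1/a)$ in the adapted frame. The derivative of $\sigma$, the spatial curvature and $n(E)$ are $O(1/a^2)$. By (\ref{field}) and the Gauss-Codazzi equations, the curvature tensor tends to that of constant curvature $\lim H^2$. The same argument, with time reversed and starting from $\tau=-T$, treats the past. This proves (a).

\subsection{Optimality of the logarithm}

Take initial data with $v=0$ and
\[
\Sigma=\Sigma_0=c_1\delta\cos x^3\,\operatorname{diag}(1,-1,0),\qquad P=(6-|\Sigma_0|^2)^{1/2}.
\]
They satisfy (\ref{constr}) exactly, and $\|u\|_\ell\le\delta$ for a suitable $c_1>0$.

For small $\varepsilon_*$, Theorem \ref{one} applies directly from $\tau=-T$ with $\mu=C\varepsilon_*$. The constants in (\ref{concl}), (\ref{slow}) and part (b) are then independent of $\varepsilon_*$. These estimates give
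\[
\int_{-T}^T\big(\|\Sigma-\Sigma_0\|_4+\|\nu\|_4\big)d\tau\le C\varepsilon_*^{1/4}\delta T .
\]
Integrating (\ref{veq}), we find
\[
\|f(T)+2T\Sigma_0\|_4\le C(\varepsilon_*^{1/4}+\delta T)\,\delta T .
\]
Thus $G(T)=\varepsilon_*^{-2}(1+4T\Sigma_0+\dots)$. The frame components of its Ricci tensor are $2\varepsilon_*^2T\Sigma_0$, with relative error $O(\varepsilon_*^{1/4}+\delta T)$ in the supremum norm. This proves (c) and completes the proof of Theorem \ref{two}. \hfill$\square$

\section{Summary and discussions}

We have shown that the bounce of \cite{LLW}, once extended by Eq.~(\ref{clausius}), needs neither homogeneity nor isotropy. Two features go beyond the earlier work.

First, the occurrence of the bounce requires no tuning that depends on the Planck length. One open set of data works for all small $\lambda$, on any closed orientable three-manifold. By (\ref{concl}), $\Sigma$ changes by at most a positive power of $\lambda$ between $\tau=\mp\beta T/4$, while $\kappa$ passes from nearly $-1$ to nearly $1$. In the limit $\lambda\to0$ the Kasner exponents at each point therefore change by $p_I\to\frac23-p_I$. This rule is known for homogeneous loop quantum cosmology \cite{WE}, and pointwise transition laws were classified in \cite{LLV}. Here it follows from the full inhomogeneous equations.

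Second, returning to a nearly homogeneous universe does require tuning, of order $1/\ln(1/\lambda)$. Logarithmic growth of linear modes in a stiff contraction is well known \cite{Brustein}. Theorem \ref{two} shows that the nonlinear evolution is no worse. The logarithm is modest, since sixty orders of magnitude between the Planck length and the initial Hubble radius give $T\approx46$. It cannot be removed. Taking $\delta=c/T$ in part (c) gives incoming data that converge to FRW as $\lambda\to0$, while the outgoing spatial curvature stays bounded away from zero.

These results have definite limits. Equation (\ref{clausius}) is a postulate motivated by thermodynamics, and we have not derived it from quantum gravity. Our proofs use no horizon entropy, and they do not settle the meaning of the negative entropy found in \cite{LLW}. We have not computed $c$ or $\ell$, and part (c) does not say that larger perturbations become singular. The scalar field is needed to make the Kasner exponents positive, and $\Lambda>0$ is used for completeness. Oscillatory vacuum collapse and completeness at $\Lambda=0$ are not covered.

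\end{document}
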